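\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\precdot}{\mathrel{\ooalign{$\prec$\cr\hidewidth\hbox{$\cdot$}\cr}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\fund}{\mathfrak{F}}

\begin{document}

\title{Flagged $(\P,\rho)$-partitions by deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Assaf and Bergeron proved that the generating polynomial of flagged $(\P,\rho)$-partitions is a nonnegative integer combination of fundamental slide polynomials. We deduce their theorem from a single identity: the slide extractors of Nadeau, Spink and Tewari act on these polynomials by deleting a maximal element of the poset. The proof is self-contained. It does not relabel the poset, use Stanley's fundamental theorem, or reduce the bounds on a chain to a normal form. The same identity gives a rule for the coefficients, which we apply to products of slide polynomials and to flagged Schur polynomials.
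\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

By work of Stanley \cite{Sta72} and Gessel \cite{Ges84}, the generating function of the $\P$-partitions of a labelled poset is a sum of fundamental quasisymmetric functions. Assaf and Searles \cite{AS17} lifted those functions to a basis of the polynomial ring, the \emph{slide polynomials}. Assaf and Bergeron \cite{AB20} then found the matching lift of $\P$-partitions, in which each value is subject to an upper bound.

Throughout, $\P$ is a partial order $\prec$ on a finite set of integers, with covers written $\precdot$. The symbol $<$ and the word ``largest'' refer to the usual order on integers, and $\mathbb{N}=\{1,2,\ldots\}$. A \emph{$\P$-partition} is a map $f\colon\P\to\mathbb{N}$ such that, whenever $u\prec v$,
\begin{equation}\label{e:partition}
  f(u)\le f(v), \quad\text{with strict inequality if } u>v .
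\end{equation}
For $\rho\colon\P\to\mathbb{Z}$, let $\A_\rho(\P)$ be the set of \emph{$(\P,\rho)$-partitions}, meaning $\P$-partitions with $f(u)\le\rho(u)$ for all $u$, and put
\[ \fund_{\P,\rho}=\sum_{f\in\A_\rho(\P)}\ \prod_{u\in\P}x_{f(u)} . \]
For the empty poset this equals $1$. A map $\rho\colon\P\to\mathbb{N}$ is a \emph{$\P$-flag} if each cover $u\precdot v$ has $\rho(u)=\rho(v)$ when $u<v$, and $\rho(u)\le\rho(v)$ when $u>v$.

\begin{theorem}[{\cite[Theorem~1.1]{AB20}}]\label{thm:main}
  If $\rho$ is a $\P$-flag, then $\fund_{\P,\rho}$ is a linear combination of slide polynomials with nonnegative integer coefficients.
\end{theorem}

The two earlier proofs known to us have the same three steps.
\begin{enumerate}
\item Relabel $\P$ so that its labels are compatible with $\rho$, and check that the set of partitions is unchanged.
\item Split that set over linear extensions by Stanley's fundamental theorem.
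\item Tighten the bounds on each resulting chain, and show that the chain contributes a slide polynomial or zero.
\end{enumerate}
The original proof \cite{AB20} relabels by way of connected components of a subgraph of the Hasse diagram. Nadeau and Tewari \cite[Sections~2.2 and~3]{NT24} repaired a point in that step and gave the simplest proof we know of. They carry out (1) with a lexicographically ordered alphabet, and (3) with a greedy algorithm that they trace to Reiner and Shimozono \cite{RS95}.

Here all three steps are replaced by one identity, Lemma~\ref{lem:deletion}:
\[ D_i\,\fund_{\P,\rho}=\sum_{\substack{u\ \text{maximal in}\ \P\\ \rho(u)=i}}\fund_{\P-u,\rho_u}, \]
where $D_i$ is a linear operator and $\rho_u$ is a truncation of $\rho$. Applied to a slide polynomial, the identity shows that composites of the $D_i$ extract slide coefficients. Applied to $\P$, it shows that the numbers extracted are nonnegative. Unlike the earlier proofs, this one works with polynomials and does not decompose the set $\A_\rho(\P)$.

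The operators $D_i$, their action on slide polynomials, and their use to extract coefficients are due to Nadeau, Spink and Tewari \cite[Section~5]{NST25}. The contribution of this note is the identity for an arbitrary poset, which we have not seen elsewhere, and the resulting proof. Every fact needed for Theorem~\ref{thm:main} is proved below.

Section~\ref{sec:slide} recalls slide polynomials, and Section~\ref{sec:restricted} proves the identity. In Section~\ref{sec:flagged} we deduce the theorem and recover the two applications given in \cite{AB20}.

\section{Slide polynomials}
\label{sec:slide}

We index slide polynomials by \emph{words}, by which we mean weakly increasing sequences $w=w_1\cdots w_p$ of positive integers.

\begin{definition}[\cite{AS17}]\label{def:slide}
  The \emph{slide polynomial} $\fund[w]$ is the sum of $x_{f_1}\cdots x_{f_p}$ over all words $f=f_1\cdots f_p$ such that, for every $k$,
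  \begin{equation}\label{e:slide}
    f_k\le w_k, \qquad\text{and}\qquad f_k<f_{k+1}\ \text{ whenever }\ w_k<w_{k+1}.
  \end{equation}
\end{definition}

This is the polynomial $\fund_a$ of \cite{AS17,AB20}, where $a_j$ is the number of letters $j$ in $w$. Indeed, let $b_j$ be the number of letters $j$ in $f$. The first condition in \eqref{e:slide} says that $b$ dominates $a$, and the second says that the nonzero parts of $b$ refine those of $a$. For example,
\[ \fund[11133]=\fund_{(3,0,2)}=x_1^3x_3^2+x_1^3x_2x_3+x_1^3x_2^2 . \]

The polynomial $\fund[w]$ is $x_{w_1}\cdots x_{w_p}$ plus monomials of degree $p$ with a smaller sum of indices. By induction on that sum, the $\fund[w]$ with $w$ of length $p$ span the homogeneous polynomials of degree $p$ over $\mathbb{Z}$. (They are also independent \cite[Theorem~3.9]{AS17}, as \eqref{e:coefficient} will confirm.)

\begin{definition}[\cite{NST25}]\label{def:extractor}
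  For $i\in\mathbb{N}$, the \emph{slide extractor} $D_i$ is the linear operator on $\mathbb{Z}[x_1,x_2,\ldots]$ given by
  \begin{equation}\label{e:extractor}
    D_i\,g=\frac{g(x_1,\ldots,x_{i-1},x_i,0,0,\ldots)-g(x_1,\ldots,x_{i-1},0,x_i,0,\ldots)}{x_i}.
  \end{equation}
\end{definition}

\section{$(\P,\rho)$-partitions}
\label{sec:restricted}

It is enough to impose \eqref{e:partition} on covers, because a saturated chain from $u$ up to a smaller integer $v$ contains a cover along which the label drops. Call two elements \emph{neighbors} if one covers the other. The following condition is the part of the definition of ``well-labelled'' in \cite[Section~4]{AB20} that concerns covers.

\begin{definition}\label{def:weak}
  A map $\rho\colon\P\to\mathbb{Z}$ is a \emph{weak flag} if $\rho(u)\ge\rho(v)$ for all neighbors $u,v$ with $u<v$.
\end{definition}

Every $\P$-flag is a weak flag.

\subsection{Deleting a maximal element}

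For $u\in\P$, define $\rho_u$ on the subposet $\P-u$ by
\begin{equation}\label{e:rho-u}
  \rho_u(v)=\begin{cases}
    \rho(u)-1 & \text{if } \rho(v)=\rho(u) \text{ and } v>u,\\
    \min\{\rho(u),\rho(v)\} & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{lemma}[Deletion]\label{lem:deletion}
  Let $\rho$ be a weak flag on $\P$ and let $i\in\mathbb{N}$. Then
  \begin{equation}\label{e:deletion}
    D_i\,\fund_{\P,\rho}=\sum_{\substack{u\ \mathrm{maximal\ in}\ \P\\ \rho(u)=i}}\fund_{\P-u,\rho_u},
  \end{equation}
  and each $\rho_u$ in the sum is a weak flag on $\P-u$.
\end{lemma}

\begin{proof}
  Take $g=\fund_{\P,\rho}$ in \eqref{e:extractor}. The first term of the numerator enumerates the set $\mathscr{B}$ of $f\in\A_\rho(\P)$ with all values at most $i$. The second enumerates the $f\in\A_\rho(\P)$ with values in $\{1,\ldots,i-1,i+1\}$, recording $i+1$ as $i$. Changing $i+1$ to $i$ identifies these with the members of $\mathscr{B}$ that take the value $i$ only where $\rho>i$. So the numerator enumerates the $f\in\mathscr{B}$ with $f(u)=\rho(u)=i$ for some $u$. Group them by the largest such $u$. For each $u$ with $\rho(u)=i$, its group consists of the $\P$-partitions satisfying
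  \begin{equation}\label{e:group}
    f(u)=i \qquad\text{and}\qquad f(v)\le\rho_u(v)\ \text{ for all } v\ne u .
  \end{equation}

  Let $v$ be a neighbor of $u$. Then $\rho_u(v)\le i$. If $v>u$, then $\rho(v)\le i$ because $\rho$ is a weak flag, and so $\rho_u(v)<i$. Thus \eqref{e:group} by itself forces
  \[ f(v)\le f(u), \quad\text{with strict inequality if } v>u . \]
  This is what \eqref{e:partition} requires when $v\precdot u$, and it is the negation of what \eqref{e:partition} requires when $u\precdot v$. Hence the group is empty unless $u$ is maximal. If $u$ is maximal, the covers of $\P-u$ are those of $\P$ not involving $u$, so the group contributes $x_i\,\fund_{\P-u,\rho_u}$. This proves \eqref{e:deletion}.

  Finally, the right side of \eqref{e:rho-u} is weakly increasing in the bound $\rho(v)$ and weakly decreasing in the label $v$, so $\rho_u$ is again a weak flag.
\end{proof}

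\subsection{Linear $(\P,\rho)$-partitions}
\label{sec:linear}

Given a word $w$ of length $p\ge1$, take a chain $\L=(\ell_1\prec\cdots\prec\ell_p)$ with $\ell_k>\ell_{k+1}$ exactly when $w_k<w_{k+1}$, for instance $\ell_k=k-pw_k$. Then $\rho(\ell_k)=w_k$ is an $\L$-flag, and \eqref{e:slide} says precisely that $\fund[w]=\fund_{\L,\rho}$. The only maximal element is $u=\ell_p$, and $\rho_u$ is just the restriction of $\rho$, since $w_k\le w_p$ and equality implies $\ell_k\le\ell_p$. So Lemma~\ref{lem:deletion} contains the following formula of \cite{NST25} as a special case:
\begin{equation}\label{e:dual}
  D_i\,\fund[w_1\cdots w_p]=\begin{cases}
    \fund[w_1\cdots w_{p-1}] & \text{if } i=w_p,\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}

\section{Flagged $(\P,\rho)$-partitions}
\label{sec:flagged}

\subsection{Slide positivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
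  Let $\rho$ be any weak flag, and write $\fund_{\P,\rho}=\sum_w c_w\,\fund[w]$, summed over words of length $p=|\P|$. By \eqref{e:dual},
  \begin{equation}\label{e:coefficient}
    c_w=D_{w_1}\cdots D_{w_p}\,\fund_{\P,\rho}.
  \end{equation}
  By $p$ applications of Lemma~\ref{lem:deletion}, the right side is a sum of copies of the generating polynomial of the empty poset, which is $1$. So $c_w$ is a nonnegative integer.
\end{proof}

Counting those copies gives a rule for the coefficients. Let $\L=(\ell_1\prec\cdots\prec\ell_p)$ be a linear extension of $\P$. Delete $\ell_p,\ldots,\ell_1$ in turn, updating the bounds by \eqref{e:rho-u} each time, and let $w_k$ be the bound on $\ell_k$ just before it is deleted. The sequence $w(\L)=w_1\cdots w_p$ is weakly increasing because $\rho_u\le\rho(u)$. Put $\fund[w(\L)]=0$ if $w_1\le0$.

\begin{corollary}\label{cor:rule}
  If $\rho$ is a weak flag on $\P$, then
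  \[ \fund_{\P,\rho}=\sum_{\L}\fund[w(\L)], \]
  where $\L$ ranges over the linear extensions of $\P$.
\end{corollary}

\begin{proof}
  When \eqref{e:coefficient} is expanded by \eqref{e:deletion}, its terms are indexed by the linear extensions $\L$ with $w(\L)=w$.
\end{proof}

This is the expansion obtained in \cite{AB20,NT24}, now stated in the original labelling. The class of weak flags yields no polynomials beyond those of \cite{NT24}, since the relabelling used there turns a weak flag into a labeled flag.

\begin{example}\label{ex:vee}
  Let $\P$ have covers $2\precdot1$ and $3\precdot1$, and take $\rho(1)=4$, $\rho(2)=2$, $\rho(3)=3$. This pair is used in \cite[Section~4.1]{AB20} to show why that proof must relabel. Here we first delete $1$, at bound $4$, which leaves the other bounds unchanged. If we next delete $3$, at bound $3$, then $2$ keeps its bound $2$. If instead we delete $2$, at bound $2$, then the bound on $3$ drops to $2$. Therefore
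  \[ \fund_{\P,\rho}=\fund[234]+\fund[224]=\fund_{(0,1,1,1)}+\fund_{(0,2,0,1)} . \]
\end{example}

\subsection{Two applications}

Both statements below are known. Corollary~\ref{cor:rule} applies to each of them directly.

\subsubsection{Products of slide polynomials}

\begin{corollary}[{\cite[Theorem~5.11]{AS17}}]\label{cor:product}
  A product of two slide polynomials is a nonnegative integer combination of slide polynomials.
\end{corollary}

\begin{proof}
  Realize the factors by flagged chains as in Section~\ref{sec:linear}, translating the labels of one chain to make the two disjoint. Their disjoint union has no new covers, so it is flagged, and its generating polynomial is the product.
\end{proof}

\begin{example}\label{ex:product}
  For $\fund[33]\,\fund[22]$, take the chain $1\prec2$ with bounds $3$ and the chain $3\prec4$ with bounds $2$. The product is the sum of $\fund[w(\L)]$ over the six shuffles:
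  \[ \begin{array}{c|cccccc}
    \L    & 3412 & 3142 & 1342 & 3124 & 1324 & 1234\\ \hline
    w(\L) & 2233 & 1223 & 2223 & 1222 & 1122 & 2222
  \end{array} \]
\end{example}

\subsubsection{Flagged Schur polynomials}

For a partition $\lambda$ and positive integers $b_1\le b_2\le\cdots$, the flagged Schur polynomial $s_{\lambda,\mathbf{b}}$ enumerates the semistandard tableaux of shape $\lambda$ whose entries in row $r$ are at most $b_r$; see \cite{Wac85}.

\begin{corollary}[{\cite[Section~4.2]{AB20}}]\label{cor:schur}
  The polynomial $s_{\lambda,\mathbf{b}}$ is a sum of slide polynomials, with at most one term for each standard tableau of shape $\lambda$.
\end{corollary}

\begin{proof}
  Order the cells $(r,c)$ of $\lambda$ componentwise. Label them increasingly along each row, beginning with the last row and ending with the first, and put $\rho(r,c)=b_r$. Then $\rho$ is a flag, the $(\P,\rho)$-partitions are the tableaux enumerated by $s_{\lambda,\mathbf{b}}$, and the linear extensions are the standard tableaux. Now apply Corollary~\ref{cor:rule}.
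\end{proof}

\begin{thebibliography}{NST25}

\bibitem[AB20]{AB20}
S.~Assaf and N.~Bergeron, \emph{Flagged $(\mathcal{P},\rho)$-partitions}, European J. Combin. \textbf{86} (2020), 103085; arXiv:1904.06630.

\bibitem[AS17]{AS17}
S.~Assaf and D.~Searles, \emph{Schubert polynomials, slide polynomials, Stanley symmetric functions and quasi-Yamanouchi pipe dreams}, Adv. Math. \textbf{306} (2017), 89--122.

\bibitem[Ges84]{Ges84}
I.~M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Combinatorics and algebra (Boulder, Colo., 1983), Contemp. Math., vol.~34, Amer. Math. Soc., 1984, pp.~289--317.

\bibitem[NST25]{NST25}
P.~Nadeau, H.~Spink, and V.~Tewari, \emph{Schubert polynomial expansions revisited}, Forum Math. Sigma \textbf{13} (2025); arXiv:2407.02375.

\bibitem[NT24]{NT24}
P.~Nadeau and V.~Tewari, \emph{$P$-partitions with flags and back stable quasisymmetric functions}, Combinatorial Theory \textbf{4} (2024), no.~2; arXiv:2303.09019.

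\bibitem[RS95]{RS95}
V.~Reiner and M.~Shimozono, \emph{Key polynomials and a flagged Littlewood--Richardson rule}, J. Combin. Theory Ser. A \textbf{70} (1995), 107--143.

\bibitem[Sta72]{Sta72}
R.~P. Stanley, \emph{Ordered structures and partitions}, Mem. Amer. Math. Soc., no.~119, 1972.

\bibitem[Wac85]{Wac85}
M.~L. Wachs, \emph{Flagged Schur functions, Schubert polynomials, and symmetrizing operators}, J. Combin. Theory Ser. A \textbf{40} (1985), 276--289.

\end{thebibliography}

\end{document}
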